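\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{setup}[equation]{Setup}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[Integral points in genus 2 via biquadratic covers]{Effectivity for integral points on curves of genus 2 via biquadratic covers}
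\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corvaja, Lombardo and Zannier proved that, in a family of once-punctured curves of genus 2 which is generically finite and dominant over the moduli space, the integral points can be effectively determined on a dense set of fibres. We give a short proof of their theorem. It applies Bilu's criterion to an \'etale cover obtained by extracting two square roots, and it deduces density from the density of the torsion points on a single elliptic curve. With one further lemma, the conclusion extends to all families depending on at least two moduli.
\end{abstract}

\maketitle

\section{Introduction}

By Siegel's theorem, an affine curve of positive genus has only finitely many integral points. Baker's theory of linear forms in logarithms allows one to find them when the genus is $1$, but already for a curve of genus $2$ with one point removed no general algorithm is known. A typical instance is the quartic
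\begin{equation}\label{eq:quartic}
y^4+ay^2+xy+x^3+bx^2=0.
\end{equation}
Corvaja, Lombardo and Zannier \cite{CLZ}, completing the sketch in \cite{CZ}, showed that Baker's theory nevertheless applies to a dense set of such curves. The purpose of this note is to give a simpler proof of their result.

\subsection{Background and results}

\textbf{Terminology.} Varieties are irreducible and, unless we say otherwise, defined over $\Qbar$. The words `open' and `dense' refer to the complex topology. A point on a smooth projective curve of genus $2$ is \emph{special} if the hyperelliptic involution fixes it. We write $M_2$ and $M_{2,1}$ for the moduli spaces of curves and of pointed curves of genus $2$.

We call an affine curve $X$ \emph{effective} if its set of $S$-integral points is finite and computable for every affine model of $X$ over a number field $K$ and every finite set $S$ of places of $K$. Since $K$ and $S$ may be enlarged, it suffices to consider one model. Moreover, $X$ is effective as soon as its normalisation $X'$ is. Indeed, the coordinates on $X'$ are integral over the coordinate ring of $X$, so after enlarging $S$ every smooth $S$-integral point of $X$ lifts to an $S$-integral point of $X'$; the finitely many singular points can be tested directly.

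\medskip

\textbf{Bilu's criterion.} As in \cite{CLZ}, the only diophantine input is the following consequence of Baker's theory and the Chevalley--Weil theorem. A \emph{unit} on a curve is a regular function without zeros.

\begin{theorem}[{Bilu \cite[Theorem E]{Bi}}]\label{thm:Bilu}
Let $Y\to X$ be a finite \'etale cover of smooth irreducible affine curves over $\Qbar$. If $Y$ has two units which are multiplicatively independent modulo constants, then $X$ is effective.
\end{theorem}

\textbf{The results.} The main theorem of \cite{CLZ} reads as follows.

\begin{theorem}[{\cite[Theorem 1.6]{CLZ}}]\label{thm:main}
Let $\tilde X\to T$ be an algebraic family of projective curves of geometric genus $2$ over a variety $T$, and let $q$ be a section such that $q_t$ is a smooth, non-special point of $\tilde X_t$ for generic $t$. Assume that the moduli map $T\to M_2$ is dominant and of finite degree. Then there is a set $\Sigma\subset T(\Qbar)$, dense in $T(\C)$, such that $X_t=\tilde X_t-\{q_t\}$ is effective for every $t\in\Sigma$.
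\end{theorem}

The proof in \cite{CLZ} attaches a cyclic cubic cover to a $3$-torsion point of the Jacobian, shows that the resulting Prym surface is isogenous to the square of an elliptic curve, and appeals to the theory of the Betti map; the non-isotriviality of that elliptic curve is checked by computer. None of these steps is needed here. The two units come from an identity between divisors supported on eight points (\S\ref{sec:cover}), and density follows from Rouch\'e's theorem (\S\ref{sec:proof}). These two sections contain the entire proof.

In \S\ref{sec:two} we add a well-known lemma, with its proof, and obtain a stronger statement.

\begin{theorem}\label{thm:two}
In Theorem \ref{thm:main}, the assumption on $T\to M_2$ may be replaced by the assumption that the image of $T$ in $M_{2,1}$ has dimension at least $2$.
\end{theorem}

\begin{remark}\phantom{}
\begin{enumerate}
\item For two-parameter families, \cite[\S5]{CLZ} gives a dichotomy, which is resolved for \eqref{eq:quartic} by a machine computation. Theorem \ref{thm:two} has no exceptional case, and we deduce the result on \eqref{eq:quartic} by hand in Corollary \ref{cor:quartic}.
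\item Our set $\Sigma$ is not defined by the same conditions as the one in \cite{CLZ}, but it is equally explicit: we ask that two given points on two elliptic curves be torsion. Membership is therefore decidable, and a point of $\Sigma$ in a prescribed ball can be found by enumeration.
\end{enumerate}
\end{remark}

We end with the sources of the ideas used below. The plan of meeting Bilu's hypothesis at torsion specialisations is that of \cite{CZ,CLZ}, and the device of imposing two elliptic torsion conditions one after the other appears in \cite{CZ}. Ihara and Tamagawa had observed that every curve of genus $2$ has infinitely many points whose complement admits an \'etale cover with \emph{one} non-constant unit; see the discussion before \cite[Proposition 6.1]{Bi} and \cite[Example 1.6]{LP}. Each of our two units is an instance of this phenomenon, and we claim no novelty for it taken singly. The description of the \'etale double covers of a hyperelliptic curve by partitions of the branch points is classical \cite{Mu}, and Levin \cite{Le} used Prym varieties of double covers to study integral points in a different way. Torsion points with prescribed abscissa on the Legendre curve were studied by Masser and Zannier \cite{MZ}. For limitations of Bilu's criterion, see Landesman and Poonen \cite{LP}.

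\section{Curves of genus 2 and their biquadratic covers}\label{sec:cover}

For $\lambda\in\C-\{0,1\}$, let $E_\lambda$ be the Legendre elliptic curve $v^2=x(x-1)(x-\lambda)$, with origin $O$ at infinity.

\begin{definition}
We call $(c,\lambda)\in\C^2$ a \emph{torsion pair} if $\lambda\ne0,1$ and the points of $E_\lambda$ with abscissa $c$ have finite order greater than $2$.
\end{definition}

Every smooth projective curve of genus $2$ over $\Qbar$ has an equation
\begin{equation}\label{eq:Rosenhain}
y^2=x(x-1)(x-\lambda_1)(x-\lambda_2)(x-\lambda_3),
\end{equation}
with $0,1,\lambda_1,\lambda_2,\lambda_3$ distinct. The special points are those above these five values and $\infty$.

\begin{proposition}\label{prop:units}
Let $\tilde X$ be the smooth projective curve over $\Qbar$ given by \eqref{eq:Rosenhain}, and let $q\in\tilde X(\Qbar)$ be a non-special point with abscissa $c$. If $(c,\lambda_1)$ and $(c,\lambda_2)$ are torsion pairs, then $\tilde X-\{q\}$ is effective.
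\end{proposition}

\begin{proof}
Let $\tilde Y$ be the smooth projective curve with function field $\Qbar(x,y,v_1,v_2)$, where
\[
v_i^2=x(x-1)(x-\lambda_i)\qquad(i=1,2).
\]
The right-hand sides have even order at every point of $\tilde X$, so $\pi:\tilde Y\to\tilde X$ is \'etale. The polynomials $y^2,v_1^2,v_2^2$ are independent modulo squares in $\Qbar(x)^*$, as one sees from their orders at $\lambda_3,\lambda_1,\lambda_2$, and none of them vanishes at $c$. Hence $x$ has degree $8$ on $\tilde Y$ and takes the value $c$ at eight distinct points. Fix one of them above $q$, and for $\eps=(\eps_0,\eps_1,\eps_2)\in\{\pm1\}^3$ let $p_\eps$ be the point obtained from it by multiplying $y,v_1,v_2$ by $\eps_0,\eps_1,\eps_2$. Thus $\pi^{-1}(q)$ consists of the four points $p_\eps$ with $\eps_0=1$.

For $i=1,2$, consider the divisors
\[
A_i=\sum_\eps\eps_i\,p_\eps,\qquad B_i=\sum_\eps\eps_0\eps_i\,p_\eps .
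\]
The divisor $A_i$ is the pull-back under $(x,v_i):\tilde Y\to E_{\lambda_i}$ of the difference of the two points with abscissa $c$. These points are torsion, so there is $N\geq1$ such that $NA_1$ and $NA_2$ are principal. Likewise, $B_i$ is the pull-back of the difference of the two points with abscissa $c$ under the map $(x,y/v_i)$ from $\tilde Y$ to the conic
\[
w^2=(x-\lambda_{3-i})(x-\lambda_3).
\]
The conic has genus $0$, so $B_i$ is principal. Therefore
\[
N(A_i+B_i)=2N\sum_{\eps:\ \eps_0=1}\eps_i\,p_\eps
\]
is the divisor of a function $u_i$, which is a unit on $Y=\tilde Y-\pi^{-1}(q)$. The divisors of $u_1$ and $u_2$ have coefficients $2N(1,1,-1,-1)$ and $2N(1,-1,1,-1)$, so they are linearly independent. Theorem \ref{thm:Bilu} now applies to $Y\to\tilde X-\{q\}$.
\end{proof}

\section{Density of the effective fibres}\label{sec:proof}

\subsection{Torsion pairs}

For each $n\ge3$ there is a polynomial $f_n\in\Z[x,\lambda]$ such that, for every $\lambda\ne0,1$, the roots of $f_n(\cdot,\lambda)$ are exactly the abscissae of the points $P\in E_\lambda$ with $nP=O$ and $2P\ne O$. In terms of the division polynomials \cite[Exercise 3.7]{Si}, it is $\psi_n$ for odd $n$ and $\psi_n/\psi_2$ for even $n$. We need two facts.
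\begin{enumerate}
\item[(A)] \emph{For fixed $\lambda\ne0,1$, the $c$ such that $(c,\lambda)$ is a torsion pair are dense in $\C$.} This holds because torsion points are dense in the complex torus $E_\lambda(\C)$.
\item[(B)] \emph{For fixed $c\ne0,1$, the polynomial $f_n(c,\cdot)$ is not zero.} Indeed, the only point of $E_c$ with abscissa $c$ has order $2$, so $f_n(c,c)\neq0$.
\end{enumerate}

\begin{lemma}\label{lem:dense}
The triples $(c,\lambda_1,\lambda_2)\in\Qbar^3$ such that $(c,\lambda_1)$ and $(c,\lambda_2)$ are both torsion pairs are dense in $\C^3$.
\end{lemma}

\begin{proof}
Let $W,U_1,U_2$ be open discs in $\C-\{0,1\}$. By (A) there are $c_0\in W$ and $n$ such that $f_n(c_0,\cdot)$ has a root in $U_1$. By (B) this root is isolated. Rouch\'e's theorem then gives a disc $W'\subset W$ around $c_0$ such that $f_n(c,\cdot)$ has a root in $U_1$ for \emph{every} $c\in W'$.

Choose any algebraic $\lambda_2\in U_2$. By (A), choose $c\in W'$ such that $(c,\lambda_2)$ is a torsion pair. Finally, choose a root $\lambda_1\in U_1$ of $f_n(c,\cdot)$. The number $c$ is algebraic, being the abscissa of a torsion point of $E_{\lambda_2}$, and then $\lambda_1$ is algebraic by (B).
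\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We first put the family in the form \eqref{eq:Rosenhain}.

\begin{setup}\label{setup}
If $T'\to T$ is a dominant morphism of varieties, it sends a dense set of algebraic points to a dense set of algebraic points. So we may replace $T$ by a finite cover or by a non-empty Zariski-open subset.

Over a finite extension of $\Qbar(T)$, the smooth model of the generic fibre has an equation \eqref{eq:Rosenhain}. We may therefore assume that $T$ is smooth and carries regular functions $\lambda_1,\lambda_2,\lambda_3,c$ with the following properties: at each $t\in T$ the values $0,1,\lambda_1,\lambda_2,\lambda_3,c$ are distinct, and the normalisation of $X_t$ is the smooth projective curve \eqref{eq:Rosenhain} minus one point with abscissa $c$.

We may also assume that \emph{$c$ is not constant}. For suppose that it is. Since the family varies in moduli, one of the $\lambda_i$, say $\lambda_1$, is not constant. Using $x/\lambda_1$ as the coordinate replaces $(\lambda_1,\lambda_2,\lambda_3,c)$ by $(1/\lambda_1,\lambda_2/\lambda_1,\lambda_3/\lambda_1,c/\lambda_1)$, and $c/\lambda_1$ is not constant.
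\end{setup}

The map $T\to M_2$ factors through $(\lambda_1,\lambda_2,\lambda_3)$. As it is dominant of finite degree and $\dim M_2=3$, the $\lambda_i$ form a transcendence basis of $\Qbar(T)$ over $\Qbar$. The non-constant function $c$ can be exchanged for one of them, so after renumbering $c,\lambda_1,\lambda_2$ is also a transcendence basis. After shrinking $T$, the map
\[
\Phi=(c,\lambda_1,\lambda_2):T\longrightarrow\A^3
\]
is then \'etale. In particular it is open and has finite fibres.

Let $\Sigma$ be the inverse image under $\Phi$ of the set of triples in Lemma \ref{lem:dense}. It is dense because $\Phi$ is open, and it consists of algebraic points because $\Phi$ is defined over $\Qbar$ and has finite fibres. For $t\in\Sigma$, the normalisation of $X_t$ is effective by Proposition \ref{prop:units}, hence so is $X_t$. \qed

\section{Families with two parameters}\label{sec:two}

In the proof above, the third parameter allowed us to fix $\lambda_2$ before choosing $c$. With only two parameters, the second elliptic curve has to move, and we need the following substitute for (A). Both the statement and the method, which combines Betti coordinates with monodromy, are well known; see \cite[Notes to Chapter 3]{Z} and \cite{CMZ}. We include a proof for completeness.

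\begin{lemma}\label{lem:moving}
Let $c,\lambda$ be regular functions on a complex variety $V$ such that $0,1,\lambda,c$ are distinct at every point. If $c$ is not constant, the $t\in V$ such that $(c(t),\lambda(t))$ is a torsion pair are dense in $V$.
\end{lemma}

\begin{proof}
Let $U\subset V$ be open and non-empty. Taking a curve through a smooth point of $U$, in a direction along which $dc\neq0$, we reduce to the case where $V$ is a smooth curve. If $\lambda$ is constant we conclude by (A), since $c(U)$ is open. Otherwise, let $G$ be an irreducible polynomial with $G(c,\lambda)=0$ on $V$. As $\lambda$ is not constant, $G(\cdot,\lambda_0)$ is a non-zero polynomial for every $\lambda_0\in\C$.

For $\tau$ in the upper half-plane $\HH$, let $\wp_\tau$ be the Weierstrass function of $\Z+\Z\tau$. For $(r,s)\in\R^2-\Z^2$, define holomorphic functions on $\HH$ by
\[
\xi_{r,s}(\tau)=\frac{\wp_\tau(r+s\tau)-\wp_\tau(1/2)}{\wp_\tau(\tau/2)-\wp_\tau(1/2)},\qquad L=\xi_{1/2,1/2}.
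\]
Classically, $L:\HH\to\C-\{0,1\}$ is a covering map, and $\xi_{r,s}(\tau)$ is the abscissa of $r+s\tau$ under a group isomorphism $\C/(\Z+\Z\tau)\cong E_{L(\tau)}(\C)$. The homogeneity of $\wp$ gives, for $m\in\Z$,
\begin{equation}\label{eq:modular}
\xi_{r,s}(\tau+2m)=\xi_{r+2ms,\,s}(\tau),\qquad
\xi_{r,s}\Big(\frac{\tau}{2m\tau+1}\Big)=\xi_{r,\,s+2mr}(\tau).
\end{equation}
In particular, both substitutions leave $L$ unchanged.

After shrinking $U$, we identify it with a disc in $\HH$ so that $\lambda=L$. Fix $\tau_0\in U$ and choose $(r,s)$ with $\xi_{r,s}(\tau_0)=c(\tau_0)$. If $\xi_{r,s}-c$ is not identically zero on $U$, then by Rouch\'e's theorem $\xi_{r',s'}-c$ has a zero in $U$ for all $(r',s')$ near $(r,s)$. Taking $r',s'$ rational gives a torsion pair.

If instead $\xi_{r,s}=c$ on $U$, then $G(\xi_{r,s},L)=0$ on all of $\HH$. By \eqref{eq:modular}, the numbers $\xi_{r+2ms,\,s}(\tau_0)$ and $\xi_{r,\,s+2mr}(\tau_0)$ are roots of $G(\cdot,L(\tau_0))$ for every $m\in\Z$. At most two points of an elliptic curve share an abscissa, so $2ms$ and $2mr$ take finitely many values modulo $1$. Hence $r$ and $s$ are rational, and $\tau_0$ itself gives a torsion pair.
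\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Adopt Setup \ref{setup}. The functions $c,\lambda_1,\lambda_2,\lambda_3$ determine the point of $M_{2,1}$, so they generate a field of transcendence degree at least $2$. Since $c$ is not constant, we may renumber so that $c,\lambda_1$ are algebraically independent. After shrinking $T$, the map $(c,\lambda_1):T\to\A^2$ is smooth, hence open.

Let $U\subset T(\C)$ be open and non-empty. By (A), the image of $U$ meets the plane curve $f_n=0$ for some $n$. The intersection is open in that curve, hence infinite, and by (B) each value of $c$ occurs in it only finitely often. So the locus $f_n(c,\lambda_1)=0$ in $T$ has an irreducible component $V$ which meets $U$ and on which $c$ is not constant. Lemma \ref{lem:moving}, applied to $c,\lambda_2$ on $V$, shows that for some $n'$ the locus
\[
f_n(c,\lambda_1)=f_{n'}(c,\lambda_2)=0
\]
meets $U$. This locus is defined over $\Qbar$, so its algebraic points are dense in it, and one of them, say $t$, lies in $U$. By Proposition \ref{prop:units}, $X_t$ is effective.
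\end{proof}

\begin{corollary}[{\cite[Theorem 1.9]{CLZ}}]\label{cor:quartic}
The pairs $(a,b)\in\Qbar^2$ for which the curve \eqref{eq:quartic} is effective are dense in $\C^2$.
\end{corollary}

\begin{proof}
Putting $z=x/y$ and $w=2y+z^3$ gives the birational model
\[
w^2=z^6-4bz^2-4z-4a.
\]
The sextic is separable for $a=b=0$, hence for general $(a,b)$. The quartic has the single point $(1:0:0)$ at infinity. This point is smooth, and it is non-special because $z$ has a pole there. An isomorphism between two of these pointed curves induces a substitution $z\mapsto\alpha z+\beta$ taking one sextic to a multiple of the other. The coefficients of $z^5$ and of $z$ force $\beta=0$ and $\alpha^5=1$. Thus the map to $M_{2,1}$ has finite fibres, and Theorem \ref{thm:two} applies.
\end{proof}

\section{Explicit examples}

Proposition \ref{prop:units} puts no torsion condition on $\lambda_3$, so small torsion orders already give whole families of examples. For $P=(x,v)\in E_\lambda$, the duplication formula reads
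\[
x(2P)=\frac{(x^2-\lambda)^2}{4v^2},\qquad x(2P)-1=\frac{(x^2-2x+\lambda)^2}{4v^2}.
\]
Hence the points with abscissa $c$ have order $4$ both for $\lambda=c^2$ and for $\lambda=2c-c^2$. It follows that the curve
\[
y^2=x(x-1)(x-c^2)(x-2c+c^2)(x-\mu),
\]
completed and deprived of one point with abscissa $c$, is effective for \emph{all} algebraic $c,\mu$ such that $0,1,c,c^2,2c-c^2,\mu$ are distinct.

Taking $c=3$ and $\mu=3+6k^2$, with $k\in\Q-\{0,\pm1\}$, we obtain the pointed curves
\[
y^2=x(x-1)(x+3)(x-9)(x-3-6k^2),\qquad q=(3,36k),
\]
which are defined over $\Q$. By \cite{EEHK}, for a squarefree quartic $f\in\Z[x]$ the Jacobian of $y^2=f(x)(x-\mu)$ is geometrically simple for all but finitely many $\mu\in\Q$. So all but finitely many of these effective curves admit no non-constant map to an elliptic curve (compare \cite[Question 1.8]{CLZ}).

\end{document}
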